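# Sum Degrees of Freedom of the Three-User MIMO Interference Channel with Local or Global Feedback and Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-user multiple-input multiple-output (MIMO) interference channel with $M$ antennas at each transmitter and $N$ at each receiver is studied under output feedback and delayed channel state information at the transmitters (CSIT). The sum degrees of freedom (DoF) are determined for every $(M,N)$, both when each transmitter observes its own receiver (local feedback) and when it observes all receivers (global feedback). Global feedback is shown to be strictly better than local feedback if and only if $3/4<M/N<1$. The equivalence of the two models, known for two users, therefore fails for three. For $M/N\in\{1/2,2/3,3/4\}$, local feedback and delayed CSIT attain the DoF of instantaneous CSIT. Linear schemes are optimal. The converse holds for arbitrary codes and does not require identically distributed links.

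## I. Introduction

Interference alignment allows several transmitter–receiver pairs to share a wireless medium at rates well above those of time sharing [1]. For the three-user MIMO interference channel (IC), the DoF with instantaneous CSIT are known for all $M$ and $N$ [2]. Under fast fading, however, a transmitter learns a channel matrix only after that matrix has changed. Maddah-Ali and Tse [3] showed that such delayed CSIT still increases the DoF of the broadcast channel.

The two-user IC is well understood in this setting. Its DoF region with delayed CSIT was found in [4]. The region with output feedback in addition, a combination often called Shannon feedback, was found by Tandon, Mohajer, Poor and Shamai [5] and by Vaze and Varanasi [6]. These works also show that local and global feedback give the same region for every antenna configuration.

Much less is known for three users. With single antennas, $6/5$ DoF are achievable using output feedback [7], and the Shannon feedback scheme of Abdoli, Ghasemi and Khandani [8] attains the same value. Schemes for the MIMO channel with delayed CSIT alone appear in [9]–[11]. Lashgari, Avestimehr and Suh [12] proved an upper bound of $9/7$ for single antennas, restricted to linear codes without output feedback. To our knowledge, the bounds available for arbitrary codes come from granting either transmitter cooperation or instantaneous CSIT. Two questions thus arise for the three-user MIMO IC with Shannon feedback. What are its DoF, and is local feedback still sufficient?

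In this work we answer both questions for all $(M,N)$. As in [5], [6], a transmitter uses feedback to recover the interference seen by its receiver. With three users this reveals only a subspace of the other users' signals. Our schemes retransmit the intersections of these three subspaces and the linear relations among them.

The converse has two main ingredients. The first is a projection lemma, which describes the information obtained by a receiver through a single resolution level of the channel input. It plays, for nonlinear codes, the role of the rank dichotomy in [12]. Its proof combines a collision count, as in the aligned image sets method [13], with a choice of scale as in the dimension profiles of Falconer and Howroyd (see [14]). The second is an entropy inequality that limits how much the three receivers can know in common.

## II. Three-User MIMO IC with Feedback and Delayed CSIT

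Transmitter $i\in\{1,2,3\}$ has a uniformly distributed message $W_i$ of rate $R_i$ for Receiver $i$. The messages are independent. The outputs are

$$Y_i(t)=\sum_{j=1}^3\mathbf H_{ij}(t)X_j(t)+Z_i(t)=\mathbf H_i(t)X(t)+Z_i(t),$$

where $\mathbf H_{ij}(t)\in\mathbb C^{N\times M}$, the vector $X(t)\in\mathbb C^{3M}$ stacks the inputs, and the noises $Z_i(t)\sim\mathcal{CN}(0,I_N)$ are independent. The power constraints are $\frac1n\sum_{t=1}^n\mathbb E\|X_j(t)\|^2\le P$. We write $Y=(Y_1,Y_2,Y_3)$, and $\mathbf H(t)$ for the collection of channel matrices at time $t$. The fading satisfies the following conditions.

- A1: The entries of $\mathbf H(t)$ are independent, with bounded densities and finite second moments.
- A2: Different entries may have different distributions.
- A3: $\mathbf H(t)$ is i.i.d. over time and independent of the messages and noises.

Receiver $i$ decodes from $(Y_i^n,\mathbf H^n)$. Two classes of encoders are considered.

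- Local feedback and delayed CSIT: $X_i(t)=f_{i,t}(W_i,Y_i^{t-1},\mathbf H^{t-1})$.
- Global feedback and delayed CSIT: $X_i(t)=f_{i,t}(W_i,Y^{t-1},\mathbf H^{t-1})$.

The sum capacity $C_\Sigma(P)$ is the supremum of $R=R_1+R_2+R_3$ achievable with vanishing error probability. The sum DoF, $\limsup_{P\to\infty}C_\Sigma(P)/\log P$, are denoted by $d^{\rm FB}$ and $d^{\rm GFB}$ for the two classes. Logarithms are in base 2, and $\mu=M/N$.

## III. Main Results and Discussion

**Theorem 1.** *The sum DoF with global feedback and delayed CSIT are*

$$
d^{\rm GFB}=\begin{cases}
\min(3M,N), & \mu\le 1/2,\\[1mm]
\dfrac{3MN}{M+N}, & 1/2\le\mu\le 3/4,\\[3mm]
\dfrac{12MN}{8M+N}, & 3/4\le\mu\le 1,\\[3mm]
\dfrac{12MN}{5M+4N}, & 1\le\mu\le 4/3,\\[3mm]
3N/2, & 4/3\le\mu\le 2,\\[1mm]
\dfrac{6MN}{3M+2N}, & 2\le\mu\le 3,\\[3mm]
18N/11, & \mu\ge 3.
\end{cases}\tag{1}
$$

*With local feedback and delayed CSIT, $d^{\rm FB}=d^{\rm GFB}$ unless $3/4<\mu<1$. In that range,*

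$$d^{\rm FB}=\frac{12M^2N}{4M^2+8MN-3N^2}<d^{\rm GFB}.\tag{2}$$

The strict inequality in (2) is equivalent to $(4M-3N)(N-M)>0$. The smallest channel on which the two models differ is $(M,N)=(4,5)$.

For comparison, the sum DoF with instantaneous CSIT and no feedback equal $3MN/(M+N)$ when $\mu=p/(p+1)$ for an integer $p\ge1$ [2]. Theorem 1 attains this value for $p=1,2,3$ and falls below it for $p\ge4$. The two extreme lines of (1) are the familiar values for the multiple-access channel and for the three-receiver broadcast channel with delayed CSIT [3].

The coding idea is introduced in Section IV, and the general scheme is given in Section VI-A. The converse is proved in Section VI-B.

## IV. Coding with Feedback and Delayed CSIT

Let $N\le 2M$. We ignore noise until the end of Section VI-A. All rank statements hold almost surely.

In a slot of Phase 1, each transmitter sends $M$ fresh information symbols. Let $x=(x_1,x_2,x_3)\in\mathbb C^{3M}$ collect them. A *symbol* will mean a linear form in information symbols. Let $\mathcal Y_i$ be the row space of $\mathbf H_i$, and define

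$$\mathcal A_i=\mathcal Y_i+\operatorname{span}\{\text{coordinates of }x_i\},\qquad \mathcal N_i=\{x:\ x_i=0,\ \mathbf H_ix=0\}.$$

After the slot, Receiver $i$ knows $\mathcal Y_i$, and Transmitter $i$ knows $\mathcal A_i$ through local feedback. The space $\mathcal A_i$ has dimension $M+N$ and is the annihilator of $\mathcal N_i$. It depends only on the cross matrices $\mathbf H_{ij}$, $j\ne i$. Two facts will be used.

**(F1)** *If $\mathcal B\subset\mathcal A_i$ has dimension $M$ and is determined by the cross matrices of the network, then $\mathcal Y_i+\mathcal B=\mathcal A_i$.*

As $\mathbf H_{ii}$ varies, $\mathcal Y_i$ ranges over all complements in $\mathcal A_i$ of the span of the coordinates of $x_i$. Two subspaces of equal dimension have a common complement. The relevant determinant is therefore a nonzero polynomial in $\mathbf H_{ii}$. Consequently, delivering $\mathcal B$ lets Receiver $i$ decode.

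**(F2)** *If $M=N$, then $\mathbb C^{3M}=\mathcal N_1\oplus\mathcal N_2\oplus\mathcal N_3$. In general,*

$$\dim(\mathcal A_1\cap\mathcal A_2\cap\mathcal A_3)=3(N-M)^+.$$

For $M=N$, a dependence among the $\mathcal N_i$ gives a nonzero fixed vector of $\mathbf H_{21}^{-1}\mathbf H_{23}\mathbf H_{13}^{-1}\mathbf H_{12}\mathbf H_{32}^{-1}\mathbf H_{31}$, and almost surely there is none. For $M<N$, the extra receive antennas only shrink the $\mathcal N_i$. They remain independent, each of dimension $2M-N$. For $M>N$, applying the square case to subsets of $N$ antennas per transmitter shows that the $\mathcal N_i$ span $\mathbb C^{3M}$.

We illustrate the use of these facts on two channels.

### A. The $(3,4)$ MIMO IC

By (F2), each Phase 1 slot produces three symbols known to all transmitters. By (F1), these same three symbols allow every receiver to decode. Four Phase 1 slots carry 36 information symbols and produce 12 such *common* symbols, which are broadcast in three further slots. This achieves $36/7$ DoF, the value for instantaneous CSIT.

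### B. The $(4,5)$ MIMO IC

Each Phase 1 slot again produces three common symbols, but each receiver now needs four symbols. The deficit is covered by *pair* symbols, taken from $\mathcal A_i\cap\mathcal A_j$ and delivered to Receivers $i$ and $j$. One symbol for each pair suffices for every two Phase 1 slots.

With global feedback, all transmitters know all pair symbols. Ten symbols for one pair can then be sent on ten antennas. The five equations overheard by the third receiver are exactly what the two intended receivers lack. Exchanging the overheard equations, as in [3], delivers ten symbols to each of the three pairs in five slots. The time spent per Phase 1 slot is $1+\frac35+\frac14$, and the DoF are $240/37$.

With local feedback, a pair symbol is known to only two transmitters, which have eight antennas in total. Only three of the five overheard equations are needed, and eight symbols per pair take $21/5$ slots. The time becomes $1+\frac35+\frac{21}{80}$, and the DoF are $960/149$.

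**Remark 1.** The loss under local feedback is unavoidable. When $M<N$, each space $\mathcal Y_i$ meets each $\mathcal A_j$ in at least $2(N-M)$ dimensions. If $X_j$ depends only on $W_j$, the past of $Y_j$ and the channel states, then Receiver $j$, once it has decoded, knows this part of the signal at Receiver $i$ in every slot. The converse turns this unavoidable overlap into (2).

## V. Conclusions

The sum DoF of the three-user $M\times N$ MIMO IC with output feedback and delayed CSIT have been determined for all antenna numbers. Local feedback is as good as global feedback except when $3/4<M/N<1$. The full DoF region, unequal antenna numbers across users, and networks with four or more users are not settled here.

## VI. Appendix

### A. Coding Scheme: Arbitrary $(M,N)$

For $\mu\le1/2$, sending $\min(3M,N)$ symbols per slot lets every receiver decode everything. For $\mu>3$, we use only $3N$ antennas per transmitter. Assume therefore that $1/2\le\mu\le3$.

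Three kinds of symbols are delivered after Phase 1.

- A *common symbol* is known to all transmitters and wanted by all receivers.
- A *pair symbol* for $\{i,j\}$ is known to Transmitters $i,j$ and wanted by Receivers $i,j$.
- A *triple* is $(s_1,s_2,s_3)$ with $s_1+s_2+s_3=0$, where $s_i$ is known to Transmitter $i$ and wanted by Receiver $i$.

Fractional numbers of slots are realized by repeating the scheme.

**Lemma 1.**

(a) *$N$ common symbols can be delivered in one slot.*

(b) *With $\rho=\min(N,2M-N)$, one can deliver $N+\rho$ symbols to each of the three pairs in $3+2\rho/N$ slots. With global feedback and $2/3\le\mu\le1$, this holds with $\rho=N$ for pair symbols from Phase 1.*

(c) *If $\mu\ge4/3$, then $4N$ triples can be delivered in six slots.*

*Proof.* (a) Send the symbols on $N$ of the $3M$ antennas.

(b) This is the order-two step of [3]. In one slot, Transmitters $i$ and $j$ send their $N+\rho\le 2M$ symbols on separate antennas. Let $o_l$ be the first $\rho$ outputs of the third receiver $l$. Transmitters $i,j$ compute $o_l$ from delayed CSIT, and Transmitter $l$ obtains it by feedback. After one slot for each pair, deliver the $2\rho$ common symbols $o_1+o_2$ and $o_2+o_3$. Each receiver learns $o_1,o_2,o_3$. It then has $N+\rho$ independent equations for each of its two pairs.

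With global feedback and $M\le N$, every transmitter recovers all Phase 1 symbols from the $3N$ outputs. The pair symbols can then be sent on $2N\le3M$ antennas.

(c) Stack the triples into vectors $s_1,s_2,s_3\in\mathbb C^{4N}$. In one slot, Transmitter $j$ sends $E_js_j$, where $E_j$ is a fixed $M\times4N$ matrix. With indices modulo 3,

$$Y_i=(\mathbf H_{ii}E_i-\mathbf H_{i,i+2}E_{i+2})s_i+K_is_{i+1},\qquad K_i=\mathbf H_{i,i+1}E_{i+1}-\mathbf H_{i,i+2}E_{i+2}.$$

From feedback, Transmitter $i$ obtains $K_is_{i+1}$, and hence also $K_is_{i+2}=-K_is_i-K_is_{i+1}$. Thus the $2N$ entries of $K_is_j$ and $K_js_i$ are known to both Transmitters $i$ and $j$. Deliver them as pair symbols, which takes five slots by (b).

Receiver 1 now has $K_2s_1$, $K_3s_1$, $K_1s_2$ and $K_1s_3$. It forms $K_1s_1$ and subtracts $K_1s_2$ from $Y_1$. It therefore knows $BEs_1$, where $E$ stacks $E_1,E_2,E_3$ and

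$$B=\begin{bmatrix}0&\mathbf H_{12}&-\mathbf H_{13}\\-\mathbf H_{21}&0&\mathbf H_{23}\\\mathbf H_{31}&-\mathbf H_{32}&0\\\mathbf H_{11}&0&-\mathbf H_{13}\end{bmatrix}.$$

We show that $B$ has rank $4N$. Suppose that $(w_1,w_2,w_3,w_4)B=0$. The last two block columns give

$$w_1\mathbf H_{12}=w_3\mathbf H_{32},\qquad (w_1+w_4)\mathbf H_{13}=w_2\mathbf H_{23}.$$

These equations confine $(w_2,w_3,w_4)$ to a subspace of dimension at most $2(2N-M)^+\le M$, which is independent of $\mathbf H_{11},\mathbf H_{21},\mathbf H_{31}$. The first block column imposes $M$ generic equations on this subspace, so $w_2=w_3=w_4=0$. Then $w_1\mathbf H_{12}=0$ gives $w_1=0$.

Hence $\det(BE)$ is a nonzero polynomial in $(\mathbf H,E)$. The same holds for Receivers 2 and 3. A generic fixed $E$ makes all three determinants nonzero almost surely. ∎

*Choice of symbols.* Run two Phase 1 slots. From the spaces that they generate, select $2q$ common symbols, $2\sigma$ symbols for each pair, and $2\tau$ triples with $s_i\in\mathcal A_i$. The parameters are listed below, and always satisfy $q+2\sigma+\tau=M$.

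| Range of $\mu$ | $q$ | $\sigma$ | $\tau$ | Time $L$ per Phase 1 slot |
|---|---|---|---|---|
| $[1/2,3/4]$ | $M$ | $0$ | $0$ | $(M+N)/N$ |
| $[3/4,1]$, global | $3(N-M)$ | $2M-3N/2$ | $0$ | $(8M+N)/(4N)$ |
| $[3/4,1]$, local | $3(N-M)$ | $2M-3N/2$ | $0$ | $(4M^2+8MN-3N^2)/(4MN)$ |
| $[1,4/3]$ | $0$ | $M/2$ | $0$ | $(5M+4N)/(4N)$ |
| $[4/3,2]$ | $0$ | $2N-M$ | $3M-4N$ | $2M/N$ |
| $[2,3]$ | $0$ | $0$ | $M$ | $(3M+2N)/(2N)$ |

For each receiver, decodability is the nonvanishing of a polynomial in the selected symbols. A selection that works for all three receivers therefore exists if one exists for each receiver separately.

Consider Receiver 1. In the first slot, take $q$ common symbols, $\lceil\sigma\rceil$ symbols for $\{1,2\}$, $\lfloor\sigma\rfloor$ symbols for $\{1,3\}$, and $\tau$ triples. In the second slot, interchange the floor and the ceiling. In each slot, the resulting $M$ elements of $\mathcal A_1$ can be chosen linearly independent, for the following reasons.

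- By (F2), $q\le\dim(\mathcal A_1\cap\mathcal A_2\cap\mathcal A_3)$, with equality whenever $\sigma>0$.
- When $\sigma>0$, we have $q+\lceil\sigma\rceil\le2N-M\le\dim(\mathcal A_1\cap\mathcal A_j)$. The two pairwise intersections meet only in the triple intersection.
- The first component of a triple can be any element of $\mathcal A_1\cap(\mathcal A_2+\mathcal A_3)$. Since $\dim(\mathcal A_2+\mathcal A_3)=2M+\min(M,2N)$, this space has dimension $N+\min(M,2N)\ge M$.

These choices involve only cross matrices, so Receiver 1 decodes by (F1). By Lemma 1, the total time per Phase 1 slot is

$$L=1+\frac qN+\sigma\,\frac{3+2\rho/N}{N+\rho}+\frac{3\tau}{2N}.$$

This gives the last column of the table, and $3M/L$ equals the value in Theorem 1.

*Noise.* All operations are linear, with coefficients that do not depend on $P$. Given $\epsilon>0$, choose a constant that bounds every coefficient of one round with probability at least $1-\epsilon$. If an encoding coefficient exceeds it, all transmitters remain silent for the rest of that round. This decision depends only on past channels. Gaussian information symbols with power proportional to $P$ then satisfy the power constraint. On the good event, each receiver obtains its symbols in independent noise of bounded variance. Coding across rounds achieves $(1-\epsilon)3M/L$ DoF, and we let $\epsilon\to0$.

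### B. Converse

Fix a large $P$ and a sequence of codes with vanishing error probability. Global feedback is allowed unless stated otherwise. Put $\ell=\lceil\frac12\log P\rceil$. We write $A\lesssim B$ if

$$A\le B+n\,O(\log\ell)+o(n),$$

where the constant in $O(\cdot)$ depends only on $M$, $N$ and the fading laws. These errors vanish when we divide by $n\log P$ and let $n\to\infty$, then $P\to\infty$. For a complex vector $z$, let $[z]_k=2^k\lfloor2^{-k}z\rfloor$, applied to each real and imaginary part. Set $\hat X=[X]_0$ and $W=(W_1,W_2,W_3)$.

#### 1) A deterministic form of the channel

We realize the Gaussian noise by dithered quantization with a random step, a known device (see [15, Appendix C]). A real Gaussian variable of variance $1/2$ has the law of $\Delta$ times an independent uniform variable on $(-\frac12,\frac12)$, where $\Delta/\sqrt2$ has the chi distribution with three degrees of freedom. For each real output coordinate, draw independently such a $\Delta$ and a dither $\Phi$ uniform on $[0,1)$. If the noiseless value is $s$, let the output be

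$$y=\Delta\left(\lfloor s/\Delta+\Phi\rfloor-\Phi+\tfrac12\right).$$

Then $y-s$ is Gaussian and independent of $s$ and of the past. The joint law of the messages, channels, inputs and outputs is unchanged.

Let $\Omega$ consist of all channel matrices, steps and dithers. It is independent of $W$. Given $\Omega$, every signal is a function of $W$. Each output coordinate lies on a known grid of spacing $\Delta$, within $\Delta/2$ of its noiseless value. **From now on, all entropies are conditioned on $\Omega$.**

We repeatedly count grid points, as follows. Suppose that a vector is known to within $\Lambda2^k$, where $\Lambda\ge1$ is a function of $\Omega$ with $\mathbb E\log\Lambda=O(1)$. Its quantization $[\cdot]_j$ then has entropy at most $2(k-j)^++O(1)$ per complex coordinate. Since $\mathbb E|\log\Delta|<\infty$, the same holds for channel outputs, with $j=0$.

The factors $\Lambda$ below are built from the steps $\Delta$ and from fixed rational functions of the channel entries. They have the required property, because $\mathbb E\big|\log|p(\mathbf H(t))|\big|<\infty$ for every nonzero polynomial $p$. The upper tail is controlled by the second moments. For the lower tail, factor $p$ in one variable $z$, use that $\mathbb E\log|z-z_0|$ is bounded below uniformly in $z_0$, and apply induction to the leading coefficient.

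In particular, $H(Y(t)\mid\hat X(t))=O(1)$. The power constraint and Jensen's inequality give $\sum_tH([X(t)]_\ell)=O(n)$. Together with Fano's inequality, these facts yield

$$nR\lesssim\sum_tH(\hat X(t))\lesssim3Mn\log P\tag{3}$$

and

$$nR_i+H(Y_i^n\mid W_i)\lesssim H(Y_i^n)\lesssim Nn\log P.\tag{4}$$

#### 2) A projection lemma

**Lemma 2.** *Fix a time $t$ and a nonempty set $J$ of receivers, and let $r=|J|N$. Let $S$ be a function of $(W,\Omega)$ that does not depend on $\mathbf H(t)$. There is a level $k\in\{0,\dots,\ell\}$, a function of $(W,\Omega)$, such that $T=(k,[X(t)]_k)$ satisfies*

$$H(T\mid S)+2r\,\mathbb Ek\le H(Y_J(t)\mid S)+\delta_t,\tag{5}$$

$$H(T\mid S,Y_J(t))\le\delta_t.\tag{6}$$

*Here $\delta_t=H([X(t)]_\ell)+O(\log\ell)$, so that $\sum_t\delta_t\lesssim0$.*

Thus the receivers recover the input above level $k$, while their outputs are saturated below it.

*Proof.* Drop the time index. Let $G$ be the $r\times3M$ channel matrix of the receivers in $J$. The vectors $\hat Y=[GX]_0$ and $Y_J$ determine each other up to $O(1)$ bits, so we may work with $\hat Y$.

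Fix $S$, $[X]_\ell$, and all of $\Omega$ except $G$. Then $X$ has finite support in one dyadic cube of side $2^\ell$ in $\mathbb R^{6M}$. Because CSIT is delayed, $G$ keeps its original law and is independent of $X$.

For $0\le j\le\ell$, let $p_j(x)$ be the probability of the dyadic cube of side $2^j$ containing $x$. Let $p_j^*(x)$ be the probability of the concentric cube with three times that side. Define

$$\theta(x)=\max_{0\le j\le\ell}2^{-2rj}p_j(x),$$

and let $k(x)$ be the smallest maximizer.

Given $x'$ in the support, let $j$ be the first index whose enlarged cube around $x$ contains $x'$. If $j\ge1$, some coordinate of $x-x'$ has modulus at least $2^{j-1}$. Condition on all columns of $G$ except the one multiplying that coordinate. The bounded densities give

$$\Pr\{[Gx]_0=[Gx']_0\}\le c\,2^{-2rj}.$$

With $c\ge1$, this also holds for $j=0$. Hence

$$\mathbb E_G\Pr\{\hat Y=[Gx]_0\mid G\}\le c\sum_j2^{-2rj}p_j^*(x)\le c\,\theta(x)\sum_j\frac{p_j^*(x)}{p_j(x)}.$$

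Each dyadic cube lies in $3^{6M}$ enlarged cubes of its own level, so $\mathbb E[p_j^*(X)/p_j(X)]\le3^{6M}$. Applying Jensen's inequality first over $G$ and then over $X$ gives

$$H(\hat Y\mid G)\ge\mathbb E\log\frac1{\theta(X)}-O(\log\ell)=2r\,\mathbb Ek+\mathbb E\log\frac1{p_{k(X)}(X)}-O(\log\ell).$$

The numbers $p_j/(\ell+1)$ form a probability distribution on pairs consisting of a level and a cube. By nonnegativity of relative entropy,

$$H(T)\le\mathbb E\log\frac1{p_{k(X)}(X)}+\log(\ell+1).$$

Combine the last two displays and average over the fixed variables. Removing the conditioning on $[X]_\ell$ costs at most $H([X]_\ell)$. This proves (5).

Finally, counting gives $H(Y_J\mid S,T)\le2r\,\mathbb Ek+O(1)$. Then (6) follows from (5) and the identity

$$H(T\mid S,Y_J)=H(T\mid S)+H(Y_J\mid S,T)-H(Y_J\mid S).\qquad\blacksquare$$

#### 3) Proof for $\mu\le3/4$ and $\mu\ge4/3$

These ranges follow from receiver-enhancement bounds of the type used in [3], [5]. We derive them from Lemma 2.

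Apply the lemma with $S=(W_J,Y^{t-1})$, which determines $X_J(t)$. Put $m=\min\{(3-|J|)M,3N\}$ and $\gamma_J=\max(1,m/r)$. Counting either the unknown inputs or all the outputs gives

$$H(Y(t)\mid S)\le H(T\mid S)+2m\,\mathbb Ek+O(1)\le\gamma_J\big(H(Y_J(t)\mid S)+\delta_t\big)+O(1).$$

Summing over $t$ and using Fano's inequality,

$$n\sum_{i\notin J}R_i\lesssim H(Y^n\mid W_J)\lesssim\gamma_J\,H(Y_J^n\mid W_J).\tag{7}$$

For $J=\{1\}$, (4) and (7) give

$$nR_1+\frac{n(R_2+R_3)}{\max(1,2\mu)}\lesssim Nn\log P.$$

Add the three cyclic versions. The sum DoF are at most $N$ for $\mu\le1/2$, and at most $3MN/(M+N)$ for $\mu\ge1/2$. With (3), this proves the first two lines of (1).

Next apply the lemma with $J=\{1\}$ and $S=(W_1,Y_1^{t-1})$. Then

$$H(Y_1(t),Y_2(t)\mid S)\le H(T\mid S)+4N\,\mathbb Ek+O(1)\le2H(Y_1(t)\mid S)+2\delta_t+O(1).$$

Sum over $t$, and use Fano's inequality and (7) with $J=\{1,2\}$, to obtain

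$$2H(Y_1^n\mid W_1)\gtrsim H(Y_1^n,Y_2^n\mid W_1)\gtrsim nR_2+\frac{nR_3}{\gamma},\qquad\gamma=\max\{1,\tfrac12\min(\mu,3)\}.$$

By (4), $n\big(R_1+R_2/2+R_3/(2\gamma)\big)\lesssim Nn\log P$. Adding the cyclic versions bounds the sum DoF by $6N/(3+1/\gamma)$. This proves the last three lines of (1).

#### 4) Proof for $3/4\le\mu\le4/3$

For each $i$ and $t$, apply Lemma 2 with $J=\{i\}$ and $S=(W_i,Y_i^{t-1})$. Call the resulting variables $k_i(t)$ and $T_i(t)$. Define

$$u_i(t)=\max_{j\ne i}k_j(t),\qquad v_i(t)=\min_{j\ne i}k_j(t),$$

and the totals

$$\mathsf U=2\sum_{t,i}\mathbb Eu_i(t),\qquad\mathsf V=2\sum_{t,i}\mathbb Ev_i(t),$$

$$\mathsf E=\sum_{t,i}H(T_i(t)\mid W_i,Y_i^{t-1}),\qquad h=\sum_iH(Y_i^n).$$

Since $\sum_i(u_i+v_i)=2\sum_ik_i$, (4) and (5) give

$$\mathsf E+\frac N2(\mathsf U+\mathsf V)\lesssim h-nR.\tag{8}$$

Let $\tilde H$ denote entropy conditioned also on all the levels $k_i(t)$. The levels have total entropy at most $3n\log(\ell+1)$. Therefore $H$ and $\tilde H$ are interchangeable, up to $\lesssim$, in each entropy of a whole block.

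In estimates for a single slot, we fix the values of $\Omega$ and of all levels, and average afterwards. A term $O(1)$ then stands for a function of $\Omega$ with bounded mean. In each slot we name the users $a,b,c$ so that $k_a\le k_b\le k_c$, which gives $\sum_iv_i=2k_a+k_b$. Let $\Pi_t=(\hat X^{t-1},Y^{t-1})$. Note that $X_i(t)$ is a function of $(W_i,\Pi_t)$.

**Step 1: New information.** We claim that

$$nR\lesssim\mathsf E+M\mathsf V.\tag{9}$$

Let $W_{-i}$ denote the two messages other than $W_i$. Fano's inequality and the chain rule give

$$nR_i\lesssim\tilde H(\Pi_{n+1}\mid W_{-i})\lesssim\sum_t\tilde H(\hat X_i(t)\mid W_{-i},\Pi_t).$$

In one slot, the three summands satisfy

$$
\begin{aligned}
\tilde H(\hat X_a\mid W_{-a},\Pi_t)&\le\tilde H(T_b\mid W_b,Y_b^{t-1})+2Mk_b,\\
\tilde H(\hat X_b\mid W_{-b},\Pi_t)&\le\tilde H([X_b]_{k_a}\mid[X_c]_{k_a},W_a,Y_a^{t-1})+2Mk_a,\\
\tilde H(\hat X_c\mid W_{-c},\Pi_t)&\le\tilde H([X_c]_{k_a}\mid W_a,Y_a^{t-1})+2Mk_a.
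\end{aligned}
$$

The second line uses that $X_c$ is a function of $(W_c,\Pi_t)$. The last two entropies on the right add up to at most $\tilde H(T_a\mid W_a,Y_a^{t-1})$. Averaging and summing over $t$ proves (9).

**Step 2: Information common to the receivers.** We construct a variable $C(t)=(C_1(t),C_2(t),C_3(t))$ that every receiver can nearly reconstruct. There are two versions, distinguished by a parameter $\nu$.

*General version, $\nu=N$.* Let $C_i=[\mathbf H_iX]_{u_i}$. Receiver $i$ obtains it, up to $O(1)$ bits, from $Y_i$. Each other receiver $j$ obtains it, up to $O(1)$ bits, from $T_j$, since $k_j\le u_i$.

*Local feedback with $M\le N$, $\nu=2M-N$.* Name the receivers other than $i$ as $j,l$, with $k_j=u_i$ and $k_l=v_i$. For the spaces of Section IV, formed with the current channel,

$$\dim(\mathcal Y_i\cap\mathcal A_j)\ge N+(M+N)-3M=N-\nu.$$

Choose an $(N-\nu)\times N$ matrix $F_i$ with orthonormal rows such that the rows of $F_i\mathbf H_i$ lie in $\mathcal A_j$. Let

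$$C_i=\big([\mathbf H_iX]_{u_i},\ [F_i\mathbf H_iX]_{v_i}\big).$$

Up to $O(1)$ bits, Receiver $i$ obtains the second component from $Y_i$, and Receiver $l$ obtains it from $T_l$. For Receiver $j$, the vector $F_i\mathbf H_iX$ is a linear function of $(X_j,\mathbf H_jX)$. Its coefficients are controlled by a right inverse of $x\mapsto(x_j,\mathbf H_jx)$, obtained by inverting a fixed submatrix. Under local feedback, $X_j(t)$ is a function of $(W_j,Y_j^{t-1})$. Hence Receiver $j$ also obtains the second component, from $(W_j,Y_j^t)$. This is the only place where the restriction to local feedback is used.

For either version, put $\Xi_j=(W_j,Y_j^n,T_j^n,C^n)$. Fano's inequality, (6) and the reconstructions above show that

$$\tilde H(\Xi_j)\lesssim H(Y_j^n).\tag{10}$$

Given $C_i$, the output $Y_i$ lies in a box, in suitable orthonormal coordinates. The box has width of order $2^{u_i}$ in $\nu$ complex directions and of order $2^{v_i}$ in the other $N-\nu$. Thus

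$$\tilde H(Y_i\mid C_i)\le2\nu u_i+2(N-\nu)v_i+O(1).$$

Summing over $t$ and $i$ gives

$$h\lesssim3\tilde H(C^n)+\nu\mathsf U+(N-\nu)\mathsf V.\tag{11}$$

**Step 3: A limit on common information.** We need the following inequality for one slot.

**Lemma 3.** *Let $O_j=(\hat X_j,Y_j,T_j)$. For every function $\Theta$ of $(W,\Omega)$,*

$$\sum_{j=1}^3\tilde H(\hat X\mid\Theta,O_j)\le\tilde H(\hat X\mid\Theta)+2(M-N)^+(2k_a+k_b)+O(1).$$

*Proof.* Let $m=\min(M,N)$. Split $\hat X_j$ into its first $m$ entries $\hat X_j'$ and the remaining entries $D_j$. Put $D=(D_1,D_2,D_3)$, which is empty when $M\le N$.

Keep only the first $m$ antennas at every node. Let $\mathbf H_j'$ and $\mathcal N_j'$ be the channel matrices and null spaces of this square network. By (F2), $\mathbb C^{3m}=\bigoplus_j\mathcal N_j'$. Let $\pi_j$ be the associated projections, and set $\xi_j=[\pi_j\hat X']_0$.

The triple $\xi=(\xi_1,\xi_2,\xi_3)$ is a function of $\hat X'$ and determines it up to $O(1)$ bits. For $l\ne j$, the projection $\pi_l$ vanishes on $\mathcal N_j'$. Hence $\pi_l\hat X'$ is a linear function of $(\hat X_j',\mathbf H_j'\hat X')$, with coefficients rational in the channel entries. It follows that $(O_j,D)$ determines $\xi_l$ up to $O(1)$ bits. Therefore, for any $\Theta'$,

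$$
\begin{aligned}
\sum_j\tilde H(\hat X\mid\Theta',D,O_j)&\le\sum_j\tilde H\big(\xi_j\mid\Theta',D,(\xi_l)_{l\ne j}\big)+O(1)\\
&\le\tilde H(\xi\mid\Theta',D)+O(1)\\
&\le\tilde H(\hat X\mid\Theta',D)+O(1).
\end{aligned}\tag{12}
$$

This proves the lemma for $M\le N$.

For $M>N$, let $Q=[X]_{k_b}$ and $\Theta'=(\Theta,Q)$. Each of $O_a$ and $O_b$ determines $Q$, so

$$\sum_j\tilde H(Q\mid\Theta,O_j)\le\tilde H(Q\mid\Theta).\tag{13}$$

The variable $O_a$ gives $D_a$ exactly and the other two blocks of $D$ above level $k_a$. Thus

$$\tilde H(D\mid\Theta',O_a)\le4(M-N)k_a.\tag{14}$$

Since $O_b$ contains $D_b$ and $O_c$ contains $D_c$, submodularity gives

$$
\begin{aligned}
\tilde H(D\mid\Theta',O_b)+\tilde H(D\mid\Theta',O_c)&\le\tilde H(D\mid\Theta')+\tilde H(D\mid\Theta',D_b,D_c)\\
&\le\tilde H(D\mid\Theta')+2(M-N)k_b.
\end{aligned}\tag{15}
$$

Both $Q$ and $D$ are functions of $\hat X$. Adding (12)–(15) and using the chain rule in the order $Q,D,\hat X$ completes the proof. ∎

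By (10), Fano's inequality and the chain rule,

$$nR-H(Y_j^n)\lesssim\tilde H(W\mid\Xi_j)\lesssim\tilde H(\Pi_{n+1}\mid\Xi_j)\lesssim\sum_t\tilde H\big(\hat X(t)\mid\Pi_t,C^n,O_j(t)\big).$$

The last step uses that $O_j(t)$ is a function of $(\Pi_t,\Xi_j)$, which holds under global feedback as well. Sum over $j$ and apply Lemma 3 with $\Theta=(\Pi_t,C^n)$. Since

$$\sum_t\tilde H(\hat X(t)\mid\Pi_t,C^n)\le\tilde H(W\mid C^n)\le nR-\tilde H(C^n),$$

we obtain

$$\tilde H(C^n)\lesssim h-2nR+(M-N)^+\mathsf V.\tag{16}$$

**Step 4: Combining the bounds.** From (11) and (16),

$$6nR-2h\lesssim\nu\mathsf U+\big(N-\nu+3(M-N)^+\big)\mathsf V.$$

Set $\alpha=2\nu/N$ and $\beta=2\nu-N-3(M-N)^+$. Eliminating $\mathsf U$ by (8) gives

$$6nR-2h\lesssim\alpha(h-nR)-\alpha\mathsf E-\beta\mathsf V.$$

If $0\le\beta/M\le\alpha$, then (9) implies $\alpha\mathsf E+\beta\mathsf V\gtrsim(\beta/M)nR$. Also $h\lesssim3Nn\log P$ by (4). The sum DoF are therefore at most

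$$\frac{3N(2+\alpha)}{6+\alpha+\beta/M}.\tag{17}$$

The condition $0\le\beta/M\le\alpha$ holds in each of the three remaining cases.

| Case | $\nu$ | $\alpha$ | $\beta/M$ | Value of (17) |
|---|---|---|---|---|
| Global, $3/4\le\mu\le1$ | $N$ | $2$ | $1/\mu\in[1,4/3]$ | $\dfrac{12MN}{8M+N}$ |
| Global, $1\le\mu\le4/3$ | $N$ | $2$ | $4/\mu-3\in[0,1]$ | $\dfrac{12MN}{5M+4N}$ |
| Local, $3/4\le\mu\le1$ | $2M-N$ | $4\mu-2\ge1$ | $4-3/\mu\in[0,1]$ | $\dfrac{12M^2N}{4M^2+8MN-3N^2}$ |

Every bound for global feedback also applies to local feedback. The upper bounds thus match the schemes of Section VI-A in all cases, and Theorem 1 is proved. ∎

## References

[1] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 54(8), 2008.

[2] C. Wang, T. Gou, and S. A. Jafar, "Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel," *IEEE Trans. Inf. Theory*, 60(5), 2014.

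[3] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 58(7), 2012.

[4] C. S. Vaze and M. K. Varanasi, "The degrees of freedom region and interference alignment for the MIMO interference channel with delayed CSIT," *IEEE Trans. Inf. Theory*, 58(7), 2012.

[5] R. Tandon, S. Mohajer, H. V. Poor, and S. Shamai, "Degrees of freedom region of the MIMO interference channel with output feedback and delayed CSIT," arXiv:1109.5373.

[6] C. S. Vaze and M. K. Varanasi, "The degrees of freedom region of the MIMO interference channel with Shannon feedback," arXiv:1109.5779.

[7] H. Maleki, S. A. Jafar, and S. Shamai, "Retrospective interference alignment over interference networks," *IEEE J. Sel. Topics Signal Process.*, 6(3), 2012.

[8] M. J. Abdoli, A. Ghasemi, and A. K. Khandani, "Interference and X networks with noisy cooperation and feedback," arXiv:1201.5805.

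[9] M. Torrellas, A. Agustin, and J. Vidal, "DoF-delay trade-off for the K-user MIMO interference channel with delayed CSIT," arXiv:1504.05498.

[10] C. Hao and B. Clerckx, "Achievable sum DoF of the K-user MIMO interference channel with delayed CSIT," arXiv:1605.01641.

[11] A. Buzuverov, H. Al-Shatri, and A. Klein, "On the degrees of freedom of the three-user MIMO interference channel with delayed CSIT," in *Proc. IEEE Information Theory Workshop*, 2015.

[12] S. Lashgari, A. S. Avestimehr, and C. Suh, "Linear degrees of freedom of the X-channel with delayed CSIT," arXiv:1309.0799.

[13] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

[14] K. J. Falconer, "A capacity approach to box and packing dimensions of projections of sets and exceptional directions," *J. Fractal Geom.*, 8:1–26, 2021.

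[15] E. Agustsson and L. Theis, "Universally quantized neural compression," arXiv:2006.09952.
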